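\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\pd}{proj\,dim}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Polymatroidal ideals of given Cohen--Macaulay defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13C14, 05B35}

\begin{abstract}
The classification of Cohen--Macaulay polymatroidal ideals into three
classes is extended, with sharp bounds, to every value of
$\dim S/I-\depth S/I$. All almost Cohen--Macaulay polymatroidal ideals
are listed, and so are all Cohen--Macaulay componentwise polymatroidal
ideals of positive dimension.
\end{abstract}
\maketitle

\section*{Introduction}
The aim of this paper is to describe the polymatroidal ideals $I$ whose
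Cohen--Macaulay defect $\cmd I=\dim S/I-\depth S/I$ is at most a given
integer $\delta$. For $\delta=0$, Herzog and Hibi \cite{HH} found three
classes: principal, Veronese and squarefree Veronese ideals. Our main
result, Theorem~\ref{main}, is a necessary and sufficient condition,
again with three alternatives, for every $\delta$. It shows that, once
unused variables are discarded, either $I$ has height at most
$\delta+1$, or $S/I$ has dimension at most $\delta$, or $I$ is
squarefree in all but at most $2\delta$ variables. All three bounds are
sharp. For $\delta=1$, the almost Cohen--Macaulay case, we obtain an
explicit list, see Theorem~\ref{almost}. In Theorem~\ref{componentwise}
we remove from the theorem of Herzog and Hibi the hypothesis that $I$ is
generated in one degree.

Bandari and Jafari \cite{BJ} classified the polymatroidal ideals which
satisfy $(S_2)$ or are generalized Cohen--Macaulay. The closest earlier
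work on the defect is due to Mafi and Naderi \cite{MN}. They studied the
case $\delta=1$ for transversal ideals, for ideals of Veronese type and
in depth zero. For componentwise polymatroidal ideals, Crupi and Ficarra
\cite{CF} gave a recursive Cohen--Macaulay criterion and left the
classification open.

\section{Review on rank functions}
Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field and let
$E=\{1,\ldots,n\}$. For $F\subset E$ and $u\in\mathbb Z^n$ put
$P_F=(x_i:i\in F)$ and $u(F)=\sum_{i\in F}u_i$. We write $\mm=P_E$, and
$\mathbf e_i$ for the $i$th unit vector. The ideals $I$ under study are
nonzero proper monomial ideals, $G(I)$ is the set of minimal monomial
generators, and $h(I)$ is the height. We call $I$ {\em fully supported}
if every variable divides an element of $G(I)$. Discarding unused
variables does not change $\cmd I$.

Suppose that $I$ is generated in degree $d$, and call $u$ a {\em base}
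if $x^u\in G(I)$. The ideal is {\em polymatroidal} if, whenever $u,v$
are bases and $u_i>v_i$, there is $j$ with $u_j<v_j$ such that
$u-\mathbf e_i+\mathbf e_j$ is a base. Its {\em rank function} is
\[
\rho(F)=\max\{u(F):u\text{ is a base}\}.
\]
A set $F$ {\em spans} if $\rho(F)=d$, that is, if some generator involves
only variables indexed by $F$. Thus
\begin{equation}\label{dim}
\dim S/I=n-h(I)=\max\{|F|:F\text{ does not span}\}.
\end{equation}

The following facts are standard, see \cite{DP} and
\cite[Chapter 44]{Sch}. The function $\rho$ is nondecreasing, vanishes on
$\emptyset$, and is submodular:
$\rho(A)+\rho(B)\geq\rho(A\cup B)+\rho(A\cap B)$. The bases are the
vectors $u\in\mathbb Z^n$ with
\begin{equation}\label{bases}
u(E)=d\quad\text{and}\quad u(F)\leq\rho(F)\text{ for all }F\subset E.
\end{equation}
Conversely, every nonzero integer valued function with these three
properties is the rank function of a polymatroidal ideal. If $\rho$ is a
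rank function, then so is $\min\{c,\rho\}$ for each integer $c>0$.
Moreover:
\begin{enumerate}
\item[(R1)] If $A\subset B$, then some base $u$ satisfies
$u(A)=\rho(A)$ and $u(B)=\rho(B)$.
\item[(R2)] If $A\cap B=\emptyset$ and $\rho(A\cup B)=\rho(A)+\rho(B)$,
then the same equality holds for all $A'\subset A$ and $B'\subset B$.
\item[(R3)] If $u(F)\leq\rho(F)$ for all $F$, then the sets with
equality, called {\em $u$-tight}, are closed under union and
intersection.
\item[(R4)] If $a(F)\leq\rho(F)-1$ for all $F\neq\emptyset$, then the
maximal sets with equality are pairwise disjoint.
\end{enumerate}
For (R4), note that by submodularity equality passes from two
intersecting sets to their union.

It is known \cite[Theorem 8 and the proof of Theorem 12]{HV} that
\begin{equation}\label{intersection}
I=\bigcap_{F\subsetneq E}P_{E\setminus F}^{\,d-\rho(F)}.
\end{equation}
Products of polymatroidal ideals are polymatroidal \cite{CH}. Finally,
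if $w$ is a common multiple of the generators of a polymatroidal ideal
$I$, then the monomials $w/v$ with $v\in G(I)$ again satisfy the
exchange condition. This is the dual exchange property proved in
\cite{HH}.

\section{Linear quotients and depth}
Let $I$ be polymatroidal of degree $d$. For a partition $\pi$ of $E$ into
nonempty blocks put
\[
e(\pi)=\sum_{F\in\pi}(\rho(F)-1),\qquad e(I)=\min_\pi e(\pi).
\]
We call $\pi$ {\em optimal} if $e(\pi)=e(I)$. The number $e(I)$ is the
value at $E$ of the Dilworth truncation of $\rho-1$, see
\cite[Chapter 48]{Sch}.

As a tool we need the following expression for the depth, and we include
a proof. The depth of transversal ideals and of ideals of Veronese type
was computed in \cite{HRV}. Dilworth truncation was used by Conca and
Tsakiris \cite{CT} to find the projective dimension of a product of
ideals of linear forms. The first step of the proof is the description
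of external activity by tight sets, as in \cite[Lemma 4.2]{BKP}.

\begin{Lemma}\label{depth}
One has $\depth S/I=d-1-e(I)$.
\end{Lemma}

\begin{proof}
By \cite[Theorem 5.2]{CH}, $I$ has linear quotients in the reverse
lexicographic order. The colon ideal belonging to a base $u$ is generated
by those $x_i$ for which $u+\mathbf e_i-\mathbf e_j$ is a base for some
$j>i$. Let $\alpha(u)$ be the number of the remaining variables. By
\cite[Corollary 1.6]{HT} one has $\pd S/I=1+\max_u(n-\alpha(u))$, so
\[
\depth S/I=\min_u\alpha(u)-1.
\]
By (\ref{bases}), $u+\mathbf e_i-\mathbf e_j$ is a base if and only if
$j$ lies in the smallest $u$-tight set containing $i$. Hence $\alpha(u)$
counts the indices which are the largest element of some $u$-tight set.

Let $\pi$ be optimal and let $u$ be a base. The nonnegative integers
$\rho(F)-u(F)$, $F\in\pi$, have sum $e(I)+|\pi|-d$. So at least $d-e(I)$
blocks are $u$-tight, and $\alpha(u)\geq d-e(I)$.

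For the other inequality, choose $a\in\mathbb Z^n$ maximal subject to
$a(F)\leq\rho(F)-1$ for all $F\neq\emptyset$. Each index lies in a set
with equality, so by (R4) the maximal such sets partition $E$. Hence
$a(E)\geq e(I)$. Now raise the coordinates of $a$ in the order
$n,n-1,\ldots,1$, each as far as the inequalities in (\ref{bases})
permit, and call the result $u$. After the step for $i$, some set
$T_i\ni i$ is tight, and its coordinates do not change any more. Thus
$u_k=a_k$ for all $k\in T_i$ with $k<i$. By (R3), $E$ is $u$-tight, so
$u$ is a base.

Let $i$ be the largest element of a $u$-tight set $T$. Then
$u(T\cap T_i)=\rho(T\cap T_i)>a(T\cap T_i)$, which forces $u_i>a_i$.
Therefore $\alpha(u)\leq u(E)-a(E)\leq d-e(I)$.
\end{proof}

To a partition $\pi$ we also attach the nonnegative integers
\[
\mu(\pi)=n-|\pi|,\qquad \lambda(\pi)=\sum_{F\in\pi}\rho(F)-d.
\]
By (\ref{dim}) and Lemma~\ref{depth}, one has $\cmd I\leq\delta$ if and
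only if
\begin{equation}\label{criterion}
\mu(\pi)+\lambda(\pi)\leq h(I)+\delta-1\quad\text{for some }\pi.
\end{equation}

The following ideals will show that our bounds are sharp.

\begin{Example}\label{blocks}
Let $B_1,\ldots,B_m$ be a partition of $E$, and let $b_1,\ldots,b_m$ be
positive integers with sum at least $d$. Let $I$ be generated by all
$x^u$ of degree $d$ with $u(B_i)\leq b_i$ for every $i$. Then $I$ is
polymatroidal, with
\[
\rho(F)=\min\Bigl\{d,\sum_{B_i\cap F\neq\emptyset}b_i\Bigr\},\qquad
e(I)=\min\Bigl\{d-1,\sum_{i=1}^m(b_i-1)\Bigr\}.
\]
Indeed, a partition with a spanning block has $e(\pi)\geq d-1$, and any
other partition has $e(\pi)\geq\sum(b_i-1)$. The partitions $\{E\}$ and
$\{B_1,\ldots,B_m\}$ give the upper bound.
\end{Example}

\section{Polymatroidal ideals of arbitrary defect}
The main step is to show that, in positive depth, $e(I)$ can exceed the
defect only if the height is small.

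\begin{Lemma}\label{gap}
Let $I$ be a fully supported polymatroidal ideal with $\depth S/I>0$, and
let $\delta=\cmd I$. If $e(I)>\delta$, then $h(I)\leq\delta+1$.
\end{Lemma}

\begin{proof}
Put $t=\depth S/I$ and $c=t+\delta+1=\dim S/I+1$. We must show that
$n\leq t+2\delta+1$. Let $\pi$ be optimal. Choose integers $\eps_F$,
$F\in\pi$, with $0\leq\eps_F\leq\rho(F)-1$ and with sum $\delta+1$. For a
family of blocks $\mathcal A\subset\pi$ put
\[
s(\mathcal A)=\sum_{F\in\mathcal A}|F|,\qquad
\eps(\mathcal A)=\sum_{F\in\mathcal A}\eps_F,\qquad
w(\mathcal A)=|\mathcal A|+\eps(\mathcal A).
\]
The union of $\mathcal A$ has rank at most
$w(\mathcal A)+e(I)-\delta-1$. Since $d-1=t+e(I)$ by Lemma~\ref{depth},
it follows from (\ref{dim}) that
\begin{equation}\label{small}
w(\mathcal A)\leq c\quad\Longrightarrow\quad s(\mathcal A)\leq c-1.
\end{equation}

Divide $\pi$ into the three families
\[
\mathcal L=\{F:\eps_F=0\},\quad
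\mathcal H=\{F:0<\eps_F<|F|\},\quad
\mathcal R=\{F:|F|\leq\eps_F\}.
\]
One has $w\leq s$ on all subfamilies of $\mathcal L\cup\mathcal H$. So by
(\ref{small}) such a subfamily with $w\leq c$ has in fact $w\leq c-1$,
and it still has $w\leq c$ after a block of $\mathcal L$ is added. Adding
these blocks one at a time, we obtain
\begin{equation}\label{fill}
\mathcal A\subset\mathcal H,\ w(\mathcal A)\leq c
\quad\Longrightarrow\quad s(\mathcal A)+s(\mathcal L)\leq c-1.
\end{equation}
If $w(\mathcal H)\leq c$, this gives
$n\leq c-1+\eps(\mathcal R)\leq t+2\delta+1$.

Suppose that $w(\mathcal H)>c$. Split $\mathcal H$ into two families
whose cardinalities differ by at most one. Since $\eps_F\geq1$ on
$\mathcal H$, each of them has
$w\leq\eps(\mathcal H)+1\leq\delta+2\leq c$. Enlarge them to families
$\mathcal A,\mathcal B\subset\mathcal H$ which are maximal subject to
$w\leq c$. Then $\mathcal A\cup\mathcal B=\mathcal H$, and neither family
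equals $\mathcal H$. Hence there are distinct blocks
$F\in\mathcal H\setminus\mathcal A$ and
$G\in\mathcal H\setminus\mathcal B$. By maximality,
$w(\mathcal A)\geq c-\eps_F$ and $w(\mathcal B)\geq c-\eps_G$. Now
(\ref{fill}) yields
\[
s(\mathcal L)+s(\mathcal A)-w(\mathcal A)\leq\eps_F-1,\qquad
s(\mathcal B)-w(\mathcal B)\leq\eps_G-1.
\]
As $s-w$ is additive and nonnegative on subfamilies of $\mathcal H$, we
conclude that
\[
s(\mathcal L)+s(\mathcal H)\leq w(\mathcal H)+\eps_F+\eps_G-2
=\eps(\mathcal H)+\bigl(|\mathcal H|-2+\eps_F+\eps_G\bigr)
\leq2\eps(\mathcal H).
\]
Thus $n\leq2\eps(\mathcal H)+\eps(\mathcal R)\leq2\delta+2\leq
t+2\delta+1$.
\end{proof}

\begin{Theorem}\label{main}
Let $I$ be a fully supported polymatroidal ideal of degree $d$, and let
$\delta\geq0$ be an integer. Then $\cmd I\leq\delta$ if and only if one
of the following holds:
\begin{enumerate}
\item[(i)] $h(I)\leq\delta+1$, and
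$\mu(\pi)+\lambda(\pi)\leq h(I)+\delta-1$ for some partition $\pi$;
\item[(ii)] every set of $\delta+1$ indices spans, that is,
$\dim S/I\leq\delta$;
\item[(iii)] there are disjoint nonempty sets $F_1,\ldots,F_k\subset E$,
$k\geq0$, with
\[
\sum_{j=1}^k|F_j|\leq2\delta\qquad\text{and}\qquad
e:=\sum_{j=1}^k(\rho(F_j)-1)\leq\delta,
\]
such that the generators of $I$ are squarefree in all variables outside
these sets, and every set of at least $d+\delta-e$ indices spans.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (i) is sufficient by (\ref{criterion}), and (ii) is clearly
sufficient. In case (iii), complete $F_1,\ldots,F_k$ to a partition by
adding singletons. Lemma~\ref{depth} gives $\depth S/I\geq d-1-e$, while
$\dim S/I\leq d+\delta-e-1$.

Each condition becomes weaker as $\delta$ grows. So for the converse we
may assume that $\cmd I=\delta$. Suppose that (i) and (ii) fail. Then
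$h(I)\geq\delta+2$ by (\ref{criterion}), and $t=\depth S/I\geq1$. By
Lemma~\ref{gap}, $e(I)\leq\delta$.

Let $\pi$ be optimal, and let $F_1,\ldots,F_k$ be its blocks of rank at
least $2$, with $|F_1|\geq\cdots\geq|F_k|$. The other blocks have rank
$1$, so the generators are squarefree in their variables, and
$k\leq e=e(I)\leq\delta$. Also $\dim S/I+1=t+\delta+1=d+\delta-e$. It
remains to show that $N=\sum|F_j|$ is at most $2\delta$.

The ranks of the blocks in a family $\mathcal A\subset\pi$ have sum
$|\mathcal A|+e-\sum_{F\notin\mathcal A}(\rho(F)-1)$. Since $d=t+e+1$,
this shows that $|\pi|\geq t+1$, and that
\begin{equation}\label{count}
|\mathcal A|\leq t+|\{j:F_j\notin\mathcal A\}|
\quad\Longrightarrow\quad\sum_{F\in\mathcal A}|F|\leq t+\delta.
\end{equation}

We claim that at least $t$ blocks have rank $1$. If not, choose a family
$\mathcal C$ of $t-1$ blocks containing all of them. Split the remaining
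blocks into families $\mathcal A$ and $\mathcal B$ whose cardinalities
differ by at most one. Then (\ref{count}) applies to
$\mathcal A\cup\mathcal C$ and to $\mathcal B\cup\mathcal C$, so
$n+t-1\leq2(t+\delta)$. This says that $h(I)\leq\delta+1$, a
contradiction.

If all $F_j$ are singletons, then $N=k\leq\delta$. Otherwise
$|F_1|\geq2$. Take $F_1,\ldots,F_{\lceil k/2\rceil}$ together with $t$
blocks of rank $1$ if $k$ is even, and with $t-1$ such blocks if $k$ is
odd. The chosen $F_j$ have at least $N/2$ elements in the first case, and
at least $(N+|F_1|)/2\geq N/2+1$ elements in the second. In both cases
(\ref{count}) applies and gives $N/2+t\leq t+\delta$.
\end{proof}

Let $\delta=0$. Then (i) says that $\sum_i\rho(\{i\})=d$, so that $I$ is
principal, (ii) says that $I=\mm^d$, and (iii) says that $I$ is
squarefree Veronese. This is the theorem of Herzog and Hibi. For general
$\delta$, case (i) forces $\pd S/I\leq2\delta+1$, and in case (iii) every
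generator involves at least $d-e\geq d-\delta$ distinct variables.

\begin{Example}
For every $\delta\geq0$, each of the following ideals from
Example~\ref{blocks} has defect $\delta$ and satisfies exactly one of the
three conditions. They show that none of the bounds can be lowered.

(a) Let all $B_i$ be singletons, $b_i=2$, $n\geq2\delta+2$ and
$d=2n-2\delta$. The depth is $n-2\delta-1$ and the dimension is
$n-\delta-1$. Thus $h(I)=\delta+1$, and all $n$ variables occur squared.

(b) Take the same data, but with $d=2\delta+2$. The depth is $0$, the
dimension is $\delta$, and again all variables occur squared.

(c) Let $d\geq2\delta+2$. Take $\delta$ blocks of size $2$ with $b_i=2$,
and at least $d+\delta+1$ singletons with $b_i=1$. The depth is
$d-1-\delta$ and the dimension is $d-1$. Exactly $2\delta$ variables
occur squared, and some generator involves only $d-\delta$ variables.
\end{Example}

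\section{Classification of Cohen--Macaulay componentwise polymatroidal
ideals}
Write $I_{\langle j\rangle}$ for the ideal of $S$ generated by the
monomials of degree $j$ in $I$. Following \cite{BH}, we call $I$
{\em componentwise polymatroidal} if every nonzero
$I_{\langle j\rangle}$ is polymatroidal. We shall use that
$\depth S/(I:w)\geq\depth S/I$ for each monomial ideal $I$ and each
monomial $w\notin I$, see \cite[Corollary 1.3]{Rauf}.

\begin{Lemma}\label{onedegree}
A componentwise polymatroidal ideal $I$ with $\depth S/I\geq2$ is
generated in one degree.
\end{Lemma}

\begin{proof}
Let $x^u\in G(I)$ have the largest possible degree $d$, and let $\rho$ be
the rank function of $I_{\langle d\rangle}=I\cap\mm^d$. As soon as
$\depth S/I>0$, one has
\begin{equation}\label{saturated}
I=\bigcap_{\emptyset\neq F\subsetneq E}P_{E\setminus F}^{\,d-\rho(F)},
\end{equation}
because both sides are saturated and, by (\ref{intersection}), agree in
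all degrees $\geq d$.

Suppose that $I$ contains a monomial $x^v$ of degree $d-1$, and choose
one for which $\sum_j|u_j-v_j|$ is minimal. By (\ref{saturated}),
$v(F)\leq\rho(F)-1$ for all $F\neq\emptyset$. Since $x^v$ does not divide
$x^u$, there is $i$ with $v_i>u_i$. Put $a=v-\mathbf e_i$, and let
$C_1,\ldots,C_r$ be the maximal nonempty sets with $a(F)=\rho(F)-1$. They
do not contain $i$, and by (R4) they are disjoint. The number
\[
d-\rho(F)-a(E\setminus F)=a(F)-\rho(F)+2
\]
is $1$ if $a(F)=\rho(F)-1$, and is at most $0$ for all other nonempty
$F$. Hence
\[
I:x^a=P_{E\setminus C_1}\cap\cdots\cap P_{E\setminus C_r}.
\]
If $r\geq2$, this is the Stanley--Reisner ideal of a disconnected
complex, and $\depth S/(I:x^a)=1$. Therefore $r\leq1$.

Put $C=C_1$ if $r=1$, and $C=\emptyset$ if $r=0$. We have
$u(E\setminus C)\geq v(E\setminus C)$. This is clear for $r=0$, and for
$r=1$ it follows from $v(E\setminus C)=d-\rho(C)$. As $i\notin C$ and
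$v_i>u_i$, there is $k\notin C$ with $v_k<u_k$. Then $x_kx^a\in I$, which
contradicts the choice of $v$.
\end{proof}

So if a componentwise polymatroidal ideal is not polymatroidal, its
defect is $\dim S/I-1$ or $\dim S/I$, according as it is saturated or
not.

\begin{Theorem}\label{componentwise}
A componentwise polymatroidal ideal $I$ is Cohen--Macaulay if and only if
it is
\begin{enumerate}
\item[(i)] a principal, Veronese or squarefree Veronese ideal in some of
the variables,
\item[(ii)] an ideal $\bigcap_{i=1}^nP_{E\setminus\{i\}}^{c_i}$ of fat
coordinate points, where $c_i\geq0$, or
\item[(iii)] $\mm$-primary.
\end{enumerate}
\end{Theorem}

\begin{proof}
For the ideals in (i) see the case $\delta=0$ of Theorem~\ref{main}.
Those in (ii) are saturated of dimension one, and those in (iii) have
dimension zero, so they are Cohen--Macaulay too.

Conversely, let $I$ be Cohen--Macaulay. If $\dim S/I\geq2$, then $I$ is
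polymatroidal by Lemma~\ref{onedegree}, and (i) holds. If $\dim S/I=1$,
then (\ref{saturated}) is valid, and $\rho(F)=d$ for $|F|\geq2$ by
(\ref{dim}). This gives (ii). Dimension zero is (iii).
\end{proof}

Every ideal in (ii) is componentwise polymatroidal, since its components
are of Veronese type, see \cite{FV}; these ideals also appear in
\cite{BJ}. The ideal $(x_1,x_2)\cap(x_2,x_3)^2\subset K[x_1,x_2,x_3]$
shows that Lemma~\ref{onedegree} fails in depth one.

\section{Classification of almost Cohen--Macaulay polymatroidal ideals}
An ideal $I$ is {\em almost Cohen--Macaulay} if $\cmd I\leq1$. For
$Y\subset E$, let $V_r(Y)$ be generated by all squarefree monomials of
degree $r$ in the variables indexed by $Y$. The Cohen--Macaulay
polymatroidal ideals of height two are the ideals $(x_i,x_j)^b$ and the
ideals $V_{|Y|-1}(Y)$ with $|Y|\geq2$. We call them {\em elementary}.

A squarefree polymatroidal ideal of degree $r$ in the variables indexed
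by $Y$ is {\em copaving on $Y$} if every set of $r+1$ elements of $Y$
spans. This means that its matroid is the dual of a paving matroid. For
$r=0$ we admit the unit ideal.

\begin{Theorem}\label{almost}
A fully supported monomial ideal $I$ generated in degree $d$ is
polymatroidal and almost Cohen--Macaulay if and only if, after
renumbering the variables, it is one of the following:
\begin{enumerate}
\item[(a)] the ideal generated by all $x^u$ of degree $d$ with
$u_i\leq a_i$ for every $i$, where $a_i+a_j\geq d$ for $i\neq j$;
\item[(b)] a principal ideal, or a monomial times an elementary ideal;
\item[(c)] a product of two elementary ideals in disjoint sets of
variables;
\item[(d)] the ideal generated by the monomials $w/v$, $v\in G(J)$, where
$J$ is polymatroidal of degree $2$ and $w$ is the least common multiple
of $G(J)$;
\item[(e)] the ideal generated by all $x^u$ of degree $d=b+n-3$ with
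\[
u_1\leq a_1,\quad u_2\leq a_2,\quad u_1+u_2\leq b,\quad
u_3,\ldots,u_n\leq1,
\]
where $n\geq3$ and $a_1,a_2\in\{b-1,b\}$ are positive;
\item[(f)] a copaving ideal on $E$;
\item[(g)] $V_d(E)+x_1^2J$, where $2\leq d\leq n-1$ and $J$ is copaving
of degree $d-2$ on $\{2,\ldots,n\}$;
\item[(h)] $V_d(E)+(x_1,x_2)^2\,V_{d-2}(\{3,\ldots,n\})$, where
$2\leq d\leq n-2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $I$ be polymatroidal with $\cmd I\leq1$, and put $a_i=\rho(\{i\})$.
If $\dim S/I\leq1$, then $\rho(F)=d$ for $|F|\geq2$, and (\ref{bases})
gives (a). From now on let $\dim S/I\geq2$.

Suppose first that $h(I)\geq3$. Then condition (iii) of
Theorem~\ref{main} holds with $\delta=1$. If $I$ is squarefree, we get
(f). Otherwise $e=1$, so every $d$-element set spans. Moreover the set
$F=\{i:a_i\geq2\}$ has one or two elements, and $a_i=\rho(F)=2$ for
$i\in F$. Since $h(I)\geq3$, the set $Y=E\setminus F$ spans, and so
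$|Y|\geq d$. Any set $Z$ with $|Z|\leq d$ can be enlarged to a
$d$-element set by adding elements of $Y$, each of which raises the rank
by at most one. Hence $\rho(Z)\geq\min\{|Z|,d\}$ for all $Z$, and
$V_d(E)\subset I$.

If $F=\{1\}$, then $I=V_d(E)+x_1^2J$, where $J$ is generated by the
monomials $v$ with $x_1^2v\in G(I)$. These are squarefree and inherit the
exchange condition. Let $T\subset Y$ have $d-1$ elements. Applying (R1)
to $\{1\}\subset T\cup\{1\}$, we find a generator of $J$ supported in
$T$. Thus (g) holds. If $F=\{1,2\}$, then $a_1=a_2=\rho(F)$ and
submodularity give
\[
\rho(T\cup\{1\})=\rho(T\cup\{2\})=\rho(T\cup F)=\min\{|T|+2,d\}
\]
for all $T\subset Y$. Since $\rho(T)=\min\{|T|,d\}$, we get (h).

Suppose next that $h(I)\leq2$. By (\ref{criterion}) there is a partition
$\pi$ with $\mu+\lambda\leq h(I)$, where $\mu=\mu(\pi)$ and
$\lambda=\lambda(\pi)$. If $\lambda=0$, then by (R2) the ideal $I$ is a
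product of polymatroidal ideals in the variables of the blocks. A
polymatroidal ideal in two variables $x_i,x_j$ is a monomial times a
power of $(x_i,x_j)$. If $\mu=0$, then all generators divide the monomial
$w=\prod x_i^{a_i}$, which has degree $d+\lambda$. These remarks give (b)
when $\mu+\lambda\leq1$.

There remains the case $\mu+\lambda=h(I)=2$. Then $n\geq4$, the
generators have no common factor, and every set of $n-1$ indices spans.
If $(\mu,\lambda)=(2,0)$, then no block is a singleton, since a singleton
would give a common factor. So there are two blocks of size two, and (c)
holds. If $(\mu,\lambda)=(0,2)$, then the monomials $w/v$, $v\in G(I)$,
generate a polymatroidal ideal of degree $2$. Their least common multiple
is $w$, because $G(I)$ has no common factor. This is (d).

If $(\mu,\lambda)=(1,1)$, we may assume that $\pi$ consists of $\{1,2\}$
and the singletons of $Y=\{3,\ldots,n\}$. Put $b=\rho(\{1,2\})$. For
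$i\in Y$ one has
\[
d=\rho(E\setminus\{i\})\leq b+\sum_{j\in Y\setminus\{i\}}a_j=d+1-a_i.
\]
So $a_i=1$, equality holds, and $d=b+n-3$. By (R2),
$\rho(T\cup A)=|T|+\rho(A)$ for $T\subsetneq Y$ and $A\subset\{1,2\}$.
For $A\neq\emptyset$ one has $\rho(Y\cup A)=d$, whence
$a_1,a_2\geq b-1$. Finally, $\rho(Y)$ is $|Y|$ or $|Y|-1$. In the first
case (\ref{bases}) gives (e). In the second case $\rho(Y)+b=d$, and (R2)
gives $I=(x_1,x_2)^b\,V_{|Y|-1}(Y)$, which is of type (c).

We now prove the converse. The ideals in (a) and (h) are instances of
Example~\ref{blocks}, and those in (b), (c), (d) are polymatroidal by the
facts at the end of Section~1. In (a) one has $\dim S/I\leq1$, and in (b)
one has $\pd S/I\leq2$. In (c) the tensor product of the resolutions of
the two factors resolves $I$, so $\pd S/I=3$, while $h(I)=2$. In (d) the
generators have no common factor, so $h(I)\geq2$, and the partition into
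singletons satisfies (\ref{criterion}) with $\delta=1$.

In (e), let $\rho'$ be the rank function on $\{1,2\}$ with values
$a_1,a_2,b$ on the nonempty subsets. Then $I$ is the polymatroidal ideal
with
\[
\rho(F)=\min\{d,\ \rho'(F\cap\{1,2\})+|F\setminus\{1,2\}|\}.
\]
Every set of $n-1$ indices spans, so $h(I)\geq2$. The partition into
$\{1,2\}$ and singletons has $\mu=\lambda=1$, and (\ref{criterion})
applies.

In (g), let $r$ be the rank function of $J$. Since $J$ is copaving,
$r(T)\geq\min\{|T|-1,d-2\}$ for $T\subset\{2,\ldots,n\}$. Define
\[
\rho(T)=\min\{|T|,d\},\qquad\rho(T\cup\{1\})=2+r(T).
\]
Both expressions are nondecreasing and submodular in $T$. The second
minus the first equals $2-(|T|-r(T))$ for $|T|\leq d$, and $0$ for
$|T|\geq d$. This difference is nonnegative and nonincreasing in $T$, so
$\rho$ is a rank function. Since $\rho(Z)\geq\min\{|Z|,d\}$ for all $Z$,
its ideal is $V_d(E)+x_1^2J$.

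Finally, the ideals in (f), (g), (h) satisfy condition (iii) of
Theorem~\ref{main} for $\delta=1$, with $k=0$, with $F_1=\{1\}$, and with
$F_1=\{1,2\}$, respectively.
\end{proof}

Family (f) has a bearing on the problem, posed in \cite{HH}, of
classifying the unmixed polymatroidal ideals. Let $2\leq d<n$, and take a
Steiner system, that is, a collection of $d$-element subsets of $E$ such
that each $(d-1)$-element set lies in exactly one member. The other
$d$-element sets are the bases of a (sparse paving) matroid, whose
maximal non-spanning sets are the members of the system. Its ideal is
therefore unmixed, of dimension $d$ and depth $d-1$. The example at the
end of \cite{HH} is the case $d=2$, $n=6$.

For the Fano plane one gets an ideal generated by $28$ of the $35$
squarefree cubics in seven variables, and any two variables occur
together in a generator. So it is not the edge ideal of a complete
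multipartite hypergraph, and it is missing from the description of
unmixed matroidal ideals stated in \cite[Theorem 1]{KMS}.

For $\delta\geq2$, Theorem~\ref{main} is a structural characterization
and not an explicit list. It would be interesting to know whether the
ideals of each fixed defect fall into finitely many families described
by matroids, as they do for $\delta=1$.

\end{document}
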